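\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\SP}{\Sigma_2^P}
\newcommand{\NP}{\mathcal{NP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Complexity of $k$-clique-colouring weakly chordal graphs\\
and hardness of telling two colours from many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-clique-colouring gives one of $k$ colours to each vertex of a graph so
that every clique, that is, every maximal complete set with two or more
vertices, receives at least two colours. Mac\^edo Filho, Machado and de
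Figueiredo showed that 2-clique-colouring is $\SP$-complete for weakly chordal
graphs, even if no clique has size~2~[Theoret. Comput. Sci. 618 (2016)
122--134]. We prove that, for every fixed $k\ge2$, it is $\SP$-hard to
distinguish the weakly chordal graphs that are 2-clique-colourable from those
that are not $k$-clique-colourable. This holds even for $n$-vertex graphs whose
cliques all have size at least $n^{\varepsilon}$, where
$\varepsilon=\varepsilon(k)>0$. In particular, $k$-clique-colouring is
$\SP$-complete for weakly chordal graphs, and hence for perfect graphs, for
every $k\ge2$. The proof rests on a short construction of weakly chordal graphs
that need arbitrarily many colours. For every $k$, we also obtain nested classes
of weakly chordal graphs for which the problem is $\SP$-complete,
$\NP$-complete, and in $\mathcal P$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

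Throughout, $G=(V,E)$ is a finite simple graph and $n=|V|$. A set of pairwise
adjacent vertices is \emph{complete}, and a \emph{clique} is an inclusion-wise
maximal complete set with at least two vertices. A \emph{$k$-clique-colouring}
is a map from $V$ to a set of $k$ colours that is constant on no clique. The
least $k$ for which one exists is the \emph{clique-chromatic number}
$\chi_c(G)$. Logarithms are to base~2.

A \emph{hole} is an induced cycle with at least five vertices, and an
\emph{antihole} is an induced subgraph whose complement is such a cycle. A graph
is \emph{weakly chordal} if it has neither holes nor antiholes. Chordal graphs
are weakly chordal, and weakly chordal graphs are perfect~\cite{Hayward}.

Duffus et al.~\cite{Duffus} asked in 1991 whether $\chi_c$ is bounded on perfect
graphs. Chordal graphs are 2-clique-colourable~\cite{Poon}, and almost all
perfect graphs are 3-clique-colourable~\cite{Bacso}. Charbit, Penev, Thomass\'e
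and Trotignon~\cite{Charbit} answered the question in the negative in 2016. Their
graphs contain $\overline{C_6}$, so they are not weakly chordal, and their order
is a tower of exponentials whose height grows with $\chi_c$.

On the algorithmic side, Kratochv\'il and Tuza~\cite{KT} showed that
2-clique-colouring is $\NP$-complete for $K_4$-free perfect graphs, and they
asked about perfect graphs with no clique of size~2. Marx~\cite{Marx} showed that
$k$-clique-colouring of arbitrary graphs is $\SP$-complete for each $k\ge2$. For
$k=2$, this was extended to perfect graphs by D\'efossez~\cite{Defossez}, and
then by Mac\^edo Filho, Machado and de Figueiredo~\cite{MMF} to weakly chordal
graphs with all cliques of size at least~3. Recently, Hamada et
al.~\cite{Hamada} proved that minimising one colour class of a
2-clique-colouring is $\SP$-hard for weakly chordal graphs. These results on
perfect graphs all concern two colours. We know of no earlier weakly chordal
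graph with $\chi_c\ge4$, and of no earlier $\SP$-hardness result for
approximating $\chi_c$ within every constant factor, even for arbitrary graphs.

We extend the theorem of~\cite{MMF} to every number of colours, with an
arbitrarily large gap and with large cliques. Our main result,
Theorem~\ref{thm:main}, says the following.
\begin{quote}\itshape
For every $k\ge2$ there is $\varepsilon>0$ such that it is $\SP$-hard to
distinguish $\chi_c(G)\le2$ from $\chi_c(G)>k$, for weakly chordal graphs $G$
whose cliques all have size at least $n^{\varepsilon}$.
\end{quote}
For hypergraphs with explicitly listed edges, the analogous gap problem is
$\NP$-hard by a theorem of Dinur, Regev and Smyth~\cite{DRS}. Our proof of
Theorem~\ref{thm:main} uses neither that theorem nor the PCP theorem.
Table~\ref{tab:results} compares the consequences for $k$-clique-colouring with
earlier work.

\begin{table}[t]
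\centering\small
\caption{Complexity of $k$-clique-colouring, with the source of each result.}
\label{tab:results}
\medskip
\begin{tabular}{|l||c|c|c|}
\hline
{\bf Class} & {\bf Complexity} & $k=2$ & $k\ge3$\\
\hline\hline
All graphs & $\SP$-complete & \cite{Marx} & \cite{Marx}\\ \hline
Perfect & $\SP$-complete & \cite{Defossez} & Cor.~\ref{cor:main}\\ \hline
Weakly chordal, cliques of size $\ge3$ & $\SP$-complete & \cite{MMF} & Cor.~\ref{cor:main}\\ \hline
Weakly chordal, cliques of size $\ge n^{\varepsilon(k)}$ & $\SP$-complete & Cor.~\ref{cor:main} & Cor.~\ref{cor:main}\\ \hline
Weakly chordal, no induced $\overline{qK_2}$, $q=q(k)$ & $\NP$-complete & Thm.~\ref{thm:np} & Thm.~\ref{thm:np}\\ \hline
Chordal & $\mathcal P$ & \cite{Poon} & \cite{Poon}\\ \hline
\end{tabular}
\end{table}

In Section~\ref{sec:aux} we construct weakly chordal graphs that need many
colours. Section~\ref{sec:hierarchy} proves the main theorem and gives, for each
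$k$, a three-level hierarchy of classes like the one given in~\cite{MMF} for
$k=2$. In Section~\ref{sec:grow} we let $k$ grow with $n$.
Section~\ref{sec:final} states what remains open.

\section{Weakly chordal graphs that need many colours}
\label{sec:aux}

Two disjoint vertex sets are \emph{complete to each other} if all edges between
them are present. A set $M$ is a \emph{module} if each vertex outside $M$ is
adjacent to all or none of $M$. A set is \emph{anticonnected} if it induces a
connected subgraph of the complement. We use three standard facts.

\begin{lemma}
\label{lem:holes}
Let $H$ be a hole or an antihole.
\begin{itemize}
\item[(a)] $H$ has no module $M$ with $1<|M|<|V(H)|$.
\item[(b)] Every neighbourhood $N_H(v)$ is anticonnected and has at least two
vertices.
\item[(c)] If $u\ne u'$ are non-adjacent, then $N_H(u)\not\subseteq N_H(u')$.
\end{itemize}
\end{lemma}
\begin{proof}
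(a) Complementation preserves modules, so let $H$ be a cycle. Some vertex outside
$M$ is adjacent to all of $M$, so $M$ consists of its two neighbours. These two
vertices have the same neighbours outside $M$, which forces $|V(H)|\le4$.

(b) The complement of $H[N_H(v)]$ is a path with at least two vertices.

(c) In a hole, the inclusion would give a 4-cycle. In an antihole, $u$ and $u'$
are consecutive on the cycle $\overline H$, and the other neighbour of $u'$ on
that cycle belongs to $N_H(u)\setminus N_H(u')$.
\end{proof}

We now define an auxiliary \emph{pigeonhole graph}. As in~\cite{Charbit}, it is
built in levels, each of which forces one more colour. The difference is that a
new level is attached to a complete multipartite subgraph rather than to a
complete set, so the colours accumulate inside stable sets.

Fix integers $k,r\ge2$ and put
\[
m_\ell=(r-1)(k-\ell+1)!+1\qquad(1\le\ell\le k).
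\]
Thus $m_k=r$ and $m_\ell=(k-\ell+1)(m_{\ell+1}-1)+1$ for $\ell<k$. Let $\cH$ be
an $m_2$-uniform hypergraph with at least one edge, whose vertices are integers.
A \emph{node} of \emph{depth} $\ell$, where $1\le\ell\le k$, is a sequence
$t=(I_1,\dots,I_\ell)$ such that
\[
I_1=V(\cH),\qquad I_2\in E(\cH),\qquad
I_i\subseteq I_{i-1}\text{ and }|I_i|=m_i\text{ for }i\ge3,
\]
whenever these terms are present. Write $I(t)=I_\ell$. Write $s\preceq t$ if $s$
is an initial segment of $t$, in which case $I(t)\subseteq I(s)$. The nodes form
a tree, whose root is the node of depth~1. The graph $PH(\cH)$ is defined as
follows.
\begin{itemize}
\item Its vertices are the pairs $(t,i)$ with $t$ a node and $i\in I(t)$. We say
that $(t,i)$ lies \emph{at} $t$ and has \emph{index} $i$.
\item Vertices $(s,i)$ and $(t,j)$ are adjacent if and only if $s$ and $t$ are
comparable, $i\ne j$, and $i,j\in I(s)\cap I(t)$.
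\end{itemize}
The \emph{columns} of a node $t$ are the sets $\{(s,i):s\preceq t\}$, for
$i\in I(t)$. They are stable and pairwise complete. A \emph{transversal of $t$}
is a set that consists of one vertex from each column of $t$ and contains at
least one vertex at $t$.

\begin{lemma}
\label{lem:structure}
The graph $PH(\cH)$ is weakly chordal, and its cliques are exactly the
transversals of its nodes. In particular, every clique has size at least $r$.
\end{lemma}
\begin{proof}
Suppose that $H$ is a hole or an antihole, and choose a vertex $(t,j)$ of $H$
with $t$ as deep as possible. Its neighbours in $H$ lie in the columns of $t$. By
Lemma~\ref{lem:holes}(b), two of them are non-adjacent, so they have the form
$(s,i)$ and $(s',i)$ with $s\prec s'$. Let $(z,i')$ be any neighbour of $(s',i)$.
Since $z$ is comparable with $s'$, it is comparable with $s$. Moreover $i'\ne i$
and $i,i'\in I(z)\cap I(s')\subseteq I(z)\cap I(s)$. Hence $(z,i')$ is a
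neighbour of $(s,i)$, contrary to Lemma~\ref{lem:holes}(c).

A transversal $K$ of $t$ is complete. A vertex extending $K$ would be adjacent to
a vertex at $t$, so its index would be in $I(t)$. But $K$ already has a vertex
with that index, and vertices with equal indices are non-adjacent. So $K$ is a
clique. Conversely, the nodes used by a non-empty complete set are pairwise
comparable, and the set is contained in a transversal of the deepest one.
\end{proof}

A hypergraph is \emph{$k$-colourable} if its vertices can be coloured with $k$
colours so that no edge is monochromatic.

\begin{lemma}
\label{lem:colour}
The graph $PH(\cH)$ is $k$-clique-colourable if and only if $\cH$ is
$k$-colourable.
\end{lemma}
\begin{proof}
Suppose that $\cH$ is not $k$-colourable but $PH(\cH)$ has a
$k$-clique-colouring. We find, for $\ell=2,\dots,k$, a node $t$ of depth $\ell$
and a set $L$ of $\ell-1$ colours such that every colour of $L$ occurs in every
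column of $t$. The vertices at the root define a colouring of $\cH$, and a
monochromatic edge of $\cH$ gives the case $\ell=2$.

Given $t$ and $L$, no vertex at $t$ has a colour $\alpha\in L$. Otherwise, adding
a vertex of colour $\alpha$ from each of the other columns would give a
monochromatic transversal of $t$. So the $m_\ell$ vertices at $t$ use at most
$k-\ell+1$ colours. If $\ell<k$, then $m_{\ell+1}$ of them share a colour
$\beta\notin L$. Their indices define a child of $t$, and this child together
with $L\cup\{\beta\}$ completes the induction step. If $\ell=k$, the vertices at
$t$ all have the same colour. They form a clique, which is a contradiction.

For the converse, let $\pi$ be a $k$-colouring of $\cH$. Call a node $t$
\emph{bad} if $\pi$ is constant on $I(t)$, and \emph{good} otherwise. Nodes of
depth at most~2 are good, and descendants of bad nodes are bad. If $t$ is good,
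give $(t,i)$ the colour $\pi(i)$. If $t$ is bad and has depth $\ell$, let
$\alpha$ be the value of $\pi$ on $I(t)$, and list the other colours in
increasing order as $\beta_2,\dots,\beta_k$. Give $(t,i)$ the colour $\beta_2$ if
$i=\min I(t)$, and the colour $\beta_\ell$ otherwise.

A transversal of a good node $t$ receives all colours of $\pi(I(t))$, so it is
not monochromatic. Let $K$ be a transversal of a bad node $t$ of depth $\ell$.
Its vertices at good nodes have colour $\alpha$, and all bad ancestors of $t$ use
the same list $\beta_2,\dots,\beta_k$. Now $K$ has a vertex at $t$, whose colour
is $\beta_2$ or $\beta_\ell$. However, the vertex of $K$ with index $\max I(t)$
does not have colour $\beta_2$, and the one with index $\min I(t)$ does not have
colour $\beta_\ell$. So $K$ is not monochromatic.
\end{proof}

\begin{theorem}
\label{thm:unbounded}
Let $k\ge2$ and $\lambda=2(k!+1)\log k$. There is a weakly chordal graph $T_k$
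without isolated vertices such that $\chi_c(T_k)>k$ and $T_k$ has at most
$2^{\lambda}$ vertices and at most $2^{\lambda}$ cliques. The graph and its
cliques can be listed in time $2^{O(\lambda)}$.
\end{theorem}
\begin{proof}
Take $r=2$, and let $\cH$ consist of all $m_2$-subsets of a set of size
$m=m_1=k!+1$. Since $m=k(m_2-1)+1$, the hypergraph $\cH$ is not $k$-colourable.
Apply Lemmas~\ref{lem:structure} and~\ref{lem:colour} to $T_k=PH(\cH)$. A node is
determined by recording, for each index, the last term that contains it, so there
are at most $k^m$ nodes. Each node carries at most $m\le k^m$ vertices and has at
most $k^m$ transversals. Finally, $k^{2m}=2^{\lambda}$.
\end{proof}

For example, $T_2$ is the well-known 9-cycle with a triangle on three equally
spaced vertices, and $T_3$ has $322$ vertices. In general, Theorem~\ref{thm:unbounded}
gives weakly chordal graphs with $\chi_c=\Omega(\log\log n/\log\log\log n)$.

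\section{Hierarchical complexity of $k$-clique-colouring}
\label{sec:hierarchy}

We reduce from the following $\SP$-complete problem~\cite{Stockmeyer}.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
{\bf Problem.} {\sc QSAT2}\\
\hspace*{1cm}{\sf Instance:} A sentence $\Psi=\exists x\,\forall y\,\varphi(x,y)$,
where $\varphi$ is a Boolean formula.\\
\hspace*{1cm}{\sf Question:} Is $\Psi$ true?}}
\medskip

The reduction has three steps. We first turn $\Psi$ into a constraint problem
that can be solved inside arbitrary dense sets of labels when $\Psi$ is false.
Next, we substitute $T_k$ into itself repeatedly, so that every $k$-colouring has
a monochromatic clique large enough to hold a solution. Finally, we add vertices
that destroy the maximality of the cliques that do not hold solutions.

Each step has a precedent. Umans~\cite{Umans} used pseudorandom objects in place
of the PCP theorem for $\SP$-hardness of approximation. Graph substitution is a
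classical tool for amplifying colouring gaps~\cite{GJ}. Vertices that extend
unwanted cliques appear in~\cite{Marx,Defossez,MMF}.

A \emph{label system} consists of a set $U$ of \emph{labels}, a set $P$ of
\emph{positions}, and a list $\cF$ of \emph{forbidden} maps $f\colon D\to U$,
each with a domain $D\subseteq P$ of size between 1 and~6. A \emph{solution} is a
map $\sigma\colon P\to U$ that extends no member of $\cF$. Given $k$, we call
$A\subseteq U$ \emph{dense} if $|A|\ge|U|/k$.

\begin{lemma}
\label{lem:labels}
Given $\Psi$ and $k\ge2$, one can construct, in time polynomial in $|\Psi|$ and
$k$, a label system with the following properties.
\begin{itemize}
\item[(a)] If $\Psi$ is true, there is a partition $U=U_0\cup U_1$ such that no
solution takes all its values in one part.
\item[(b)] If $\Psi$ is false, then for every family $(A_p)_{p\in P}$ of dense
sets there is a solution $\sigma$ with $\sigma(p)\in A_p$ for all $p\in P$.
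\end{itemize}
\end{lemma}
\begin{proof}
Let $x$ range over $\FF_2^s$ and put $h=\lfloor\log 2k\rfloor$. By adding dummy
variables, we may assume $s>2h$. We use the small-bias set of Alon, Goldreich,
H\aa stad and Peralta~\cite{AGHP}. Let $F$ be the field with $2^e$ elements,
where $2ks\le2^e<4ks$, and identify its additive group with $\FF_2^e$. Let
$U=F\times F$, and for $u=(a,b)\in U$ put
\[
v(u)=\bigl(\ip{1}{b},\ip{a}{b},\dots,\ip{a^{s-1}}{b}\bigr)\in\FF_2^s ,
\]
where $\ip{\cdot}{\cdot}$ is the usual inner product modulo~2. For $x\ne0$ we
have $\ip{x}{v(u)}=\ip{\sum_i x_ia^{i-1}}{b}$, and the polynomial
$\sum_i x_ia^{i-1}$ has fewer than $s$ roots. Hence the mean of
$(-1)^{\ip{x}{v(u)}}$ over $u\in U$ lies between $0$ and $1/(2k)$. This has two
consequences.

\smallskip
\emph{(1) If $A$ is dense, the affine hull of $v(A)$ has codimension at most
$h$.} Write the hull as $v_0+W^{\perp}$, where $\dim W=c$. Its indicator function
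at $v$ equals $2^{-c}\sum_{x\in W}(-1)^{\ip{x}{v+v_0}}$. Averaging over $v=v(u)$,
$u\in U$, gives $1/k\le2^{-c}+1/(2k)$. So $c\le h$.

\smallskip
\emph{(2) If $A$ and $A'$ are dense, then $\ip{v(u)}{v(u')}$ takes both values
as $(u,u')$ ranges over $A\times A'$.} Otherwise the direction spaces of the
affine hulls of $v(A)$ and $v(A')$ are orthogonal. By~(1) this gives
$2(s-h)\le s$, contrary to $s>2h$.

\smallskip
For labels $u_0,\dots,u_s$, consider the linear space
\[
W(u_0,\dots,u_s)=\{x\in\FF_2^s:\ip{x}{v(u_0)}=\dots=\ip{x}{v(u_s)}\}.
\]
Its dimension is the codimension of the affine hull of $v(u_0),\dots,v(u_s)$.
Call $(u_0,\dots,u_s)$ a \emph{refutation} if this space has dimension at most
$h$ and, for each of its elements $x$, some $y$ makes $\varphi(x,y)$ false. A
refutation can be verified in polynomial time from a list of at most $2k$
assignments $y$. The Cook--Levin construction therefore yields, in polynomial
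time, a 3-CNF formula $\Phi$ in the bits of $u_0,\dots,u_s$ and auxiliary
variables $z_1,\dots,z_g$, such that $(u_0,\dots,u_s)$ is a refutation if and
only if some $z$ satisfies $\Phi$.

Create positions $p_0,\dots,p_s$, and two positions $q_i,q_i'$ for each $z_i$.
Decode a map $\sigma\colon P\to U$ by
\[
u_i=\sigma(p_i),\qquad z_i=\ip{v(\sigma(q_i))}{v(\sigma(q_i'))}.
\]
Each clause of $\Phi$ depends on at most six positions. Forbid every labelling of
these positions that falsifies the clause; there are at most $|U|^6$ of them. The
solutions are then the maps whose decoding satisfies $\Phi$.

For (a), choose $x^*$ such that $\varphi(x^*,y)$ holds for all $y$, and put
$U_b=\{u:\ip{x^*}{v(u)}=b\}$. If $u_0,\dots,u_s$ lie in one part, then
$x^*\in W(u_0,\dots,u_s)$, so they do not form a refutation.

For (b), choose $u_0\in A_{p_0}$ arbitrarily. For $i=1,\dots,s$, choose
$u_i\in A_{p_i}$ so that $v(u_i)$ is outside the affine hull of the earlier
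vectors whenever this is possible. The final hull is either $\FF_2^s$ or contains
some $v(A_{p_i})$. By~(1), its codimension is at most $h$. Since $\Psi$ is false,
$(u_0,\dots,u_s)$ is a refutation. Take $z$ satisfying $\Phi$, and use~(2) to
encode each $z_i$ by labels from $A_{q_i}$ and $A_{q_i'}$.
\end{proof}

Adding positions that occur in no forbidden map preserves both properties. So we
may assume that $P=\{0,1\}^j$, where $N=2^j$ is at least $|U|$, $|\cF|$ and a
prescribed constant $r\ge2$, and $N$ is polynomial in $|\Psi|$ and $k$.

Let $T=T_k$. In each clique $C$ of $T$, fix two distinct vertices $C[0]$ and
$C[1]$. Define a graph $G_0$ as follows.
\begin{itemize}
\item Its vertices are the pairs $(a,u)$, where $a$ is a word of length $j$ over
the alphabet $V(T)$ and $u\in U$.
\item Vertices $(a,u)$ and $(a',u')$ are adjacent if and only if $a\ne a'$ and,
at the first place where $a$ and $a'$ differ, their letters are adjacent in $T$.
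\end{itemize}
For a word $w$ of length at most $j$, let $M_w$ be the set of vertices whose word
begins with $w$. Let $\cM$ consist of the sets $M_w$ and all singletons. The
members of $\cM$ are modules of $G_0$, and any two are disjoint or nested.

If $|w|=j$, then $M_w$ is stable. If $|w|<j$, then $G_0[M_w]$ arises from $T$ by
substituting $G_0[M_{wc}]$ for each vertex $c$. Its maximal complete sets are
obtained by choosing a clique $C$ of $T$ and then a maximal complete set in
$M_{wc}$ for each $c\in C$. Thus the cliques of $G_0$ correspond bijectively to
the outcomes of the following process. Start at the empty word $\Lambda$. At each
word $w$ reached with $|w|<j$, choose a clique $C_w$ of $T$, and continue to all
the words $wc$ with $c\in C_w$. At each word of length $j$ reached, choose a
label. In particular, every clique of $G_0$ has at least $N$ vertices.

A clique $K$ of $G_0$ determines a map $\sigma_K\colon P\to U$. For binary words
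of length at most $j$, define
\[
w_K(\Lambda)=\Lambda,\qquad w_K(pb)=w\,C_w[b]
\quad\text{where }w=w_K(p)\text{ and }b\in\{0,1\},
\]
and let $\sigma_K(p)$ be the label chosen at $w_K(p)$. Distinct positions give
distinct words, and these words do not depend on the chosen labels.

Next, let $f\colon D\to U$ be forbidden, and let $D^-$ be the set of proper
prefixes of members of $D$. A \emph{route} for $f$ is a map $\gamma$ from $D^-$
to the set of cliques of $T$. It determines words by $w_\gamma(\Lambda)=\Lambda$
and $w_\gamma(pb)=w_\gamma(p)\,\gamma(p)[b]$ for $p\in D^-$. Say that $K$
\emph{follows} $(f,\gamma)$ if it chooses the clique $\gamma(p)$ at $w_\gamma(p)$
for each $p\in D^-$, and the label $f(p)$ at $w_\gamma(p)$ for each $p\in D$.
Then $\sigma_K$ extends $f$ if and only if $K$ follows $(f,\gamma)$ for some
route $\gamma$.

\begin{lemma}
\label{lem:blocks}
For each forbidden map $f$ and route $\gamma$, one can construct a set
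$B(f,\gamma)\subseteq V(G_0)$ such that:
\begin{itemize}
\item[(a)] $B(f,\gamma)$ is a union of pairwise complete members of $\cM$, called
its \emph{blocks};
\item[(b)] the maximal complete sets of $G_0[B(f,\gamma)]$ are exactly the
cliques of $G_0$ that follow $(f,\gamma)$.
\end{itemize}
\end{lemma}
\begin{proof}
We define $B_p\subseteq M_{w_\gamma(p)}$ for $p\in D\cup D^-$, by decreasing
length of $p$. For $p\in D$, let $B_p=\{(w_\gamma(p),f(p))\}$. For $p\in D^-$,
let $B_p=\bigcup_{c\in\gamma(p)}X_c$, where
\[
X_c=\begin{cases}
B_{pb}&\text{if }c=\gamma(p)[b]\text{ and }pb\in D\cup D^-\text{ for some }b\in\{0,1\},\\
M_{w_\gamma(p)c}&\text{otherwise.}
\end{cases}
\]
Put $B(f,\gamma)=B_\Lambda$. At each step $X_c\subseteq M_{w_\gamma(p)c}$ and
$\gamma(p)$ is a clique, so the sets $X_c$ are pairwise complete. This gives (a)
by induction. It also shows that a maximal complete set of $B_p$ is precisely a
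union of maximal complete sets, one from each $X_c$. By induction, these are the
maximal complete sets of $M_{w_\gamma(p)}$ that make the prescribed choices at
$p$ and at all its extensions in $D\cup D^-$. Taking $p=\Lambda$ gives (b).
\end{proof}

\begin{theorem}
\label{thm:main}
Fix $k,r\ge2$. There is a polynomial-time algorithm that maps each {\sc QSAT2}
instance $\Psi$ to a weakly chordal graph $G$ such that:
\begin{itemize}
\item[(a)] if $\Psi$ is true, then $G$ is 2-clique-colourable;
\item[(b)] if $\Psi$ is false, then $G$ is not $k$-clique-colourable;
\item[(c)] every clique of $G$ has size at least $\max\{r,n^{\varepsilon}\}$,
where $n=|V(G)|$ and $1/\varepsilon=14(k!+1)\log k$.
\end{itemize}
\end{theorem}
\begin{proof}
Start with $G_0$. For each $f\in\cF$ and each route $\gamma$ for $f$, add two
adjacent vertices, join both to every vertex of $B(f,\gamma)$, and give them no
other neighbours. Call these vertices \emph{blockers}, and let $G$ be the
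resulting graph.

Let $\lambda\ge6$ be as in Theorem~\ref{thm:unbounded}. Since $|D^-|\le6j$, each
forbidden map has at most $2^{6j\lambda}=N^{6\lambda}$ routes. Hence
\begin{equation}
\label{eq:size}
n\le N^{\lambda}|U|+2|\cF|N^{6\lambda}\le N^{7\lambda},
\end{equation}
and $G$ can be built in time $N^{O(\lambda)}$, which is polynomial for fixed $k$.

By Lemma~\ref{lem:blocks}(b), a clique of $G_0$ is contained in $B(f,\gamma)$ if
and only if it follows $(f,\gamma)$. So $G$ has exactly two kinds of cliques:
\begin{itemize}
\item[(i)] a pair of adjacent blockers, together with a clique of $G_0$ that
follows the corresponding pair $(f,\gamma)$;
\item[(ii)] a clique $K$ of $G_0$ such that $\sigma_K$ is a solution.
\end{itemize}
All of them have size at least $N$, and (c) follows from~\eqref{eq:size}.

Suppose that $\Psi$ is true, and take the partition of Lemma~\ref{lem:labels}(a).
Give $(a,u)$ the colour $b$ when $u\in U_b$, and give the two blockers of each
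pair different colours. Cliques of kind (i) receive both colours. So do cliques
of kind (ii), because every solution uses labels from both parts. This
proves~(a).

Suppose that $\Psi$ is false, and consider any colouring of $G$ with $k$ colours.
We assign a colour to every word of length at most $j$, by decreasing length. A
word $a$ of length $j$ receives a colour that is most frequent on $M_a$. If
$|w|<j$, the colours of the words $wc$ define a $k$-colouring of $T$. By
Theorem~\ref{thm:unbounded}, some clique $C_w$ of $T$ is monochromatic, and we
give $w$ its colour. Let $\alpha$ be the colour of $\Lambda$.

Run the process that generates cliques of $G_0$ with these choices $C_w$. Every
word reached has colour $\alpha$. So, for each word $a$ of length $j$ reached,
the set
\[
A(a)=\{u\in U:(a,u)\text{ has colour }\alpha\}
\]
is dense. The choices $C_w$ already determine the distinct words $w(p)=w_K(p)$,
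$p\in P$. By Lemma~\ref{lem:labels}(b), there is a solution $\sigma$ with
$\sigma(p)\in A(w(p))$ for all $p$. Choose the label $\sigma(p)$ at $w(p)$, and
any label of $A(a)$ at every other word $a$ of length $j$ reached. The result is
a clique $K$ of $G_0$, entirely of colour $\alpha$, with $\sigma_K=\sigma$. It is
a clique of $G$ of kind (ii). This proves~(b).

Finally, suppose that $G$ contains a hole or an antihole $H$. Assume first that
$H$ has no blocker, and let $w$ be the longest word with $V(H)\subseteq M_w$. As
$H$ has an edge, $|w|<j$. Each set $V(H)\cap M_{wc}$ is a proper module of $H$,
so it has at most one vertex by Lemma~\ref{lem:holes}(a). Then $H$ is isomorphic
to an induced subgraph of $T$, which is impossible.

So $H$ contains a blocker. It contains at most one from each pair, because a pair
is a module. For a blocker $d$ in $H$, the set $N_H(d)$ therefore lies in the
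corresponding set $B(f,\gamma)$. By Lemmas~\ref{lem:holes}(b)
and~\ref{lem:blocks}(a), it lies in a single block, which we denote by $M(d)$.
Choose $d$ with $|M(d)|$ minimum. The set $V(H)\cap M(d)$ has at least two
vertices and omits $d$, so it is not a module of $H$. Thus some vertex
$d'\in V(H)\setminus M(d)$ has both a neighbour and a non-neighbour in it. Since
$M(d)$ is a module of $G_0$, the vertex $d'$ is a blocker. Now $M(d')$ contains
that neighbour. It does not contain the non-neighbour, because $d'$ is adjacent
to all of $M(d')$. Members of $\cM$ are disjoint or nested, so
$M(d')\subsetneq M(d)$. This contradicts the choice of $d$, and $G$ is weakly
chordal.
\end{proof}

An algorithm \emph{approximates $\chi_c$ within a factor $\rho$} if it outputs a
number between $\chi_c(G)$ and $\rho\,\chi_c(G)$.

\begin{corollary}
\label{cor:main}
For all fixed $k,r\ge2$, the $k$-clique-colouring problem is $\SP$-complete for
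weakly chordal graphs, and hence for perfect graphs, even if all cliques have
size at least $\max\{r,n^{\varepsilon(k)}\}$. Unless $\SP=\mathcal P^{\NP}$, no
polynomial-time algorithm with an $\NP$ oracle approximates $\chi_c$ within a
constant factor on weakly chordal graphs.
\end{corollary}
\begin{proof}
The problem is in $\SP$: it asks for a colouring such that every vertex set fails
to be a monochromatic clique. Hardness follows from Theorem~\ref{thm:main}. An
approximation within a factor $\rho$ separates $\chi_c\le2$ from $\chi_c>k$ as
soon as $k\ge2\rho$.
\end{proof}

We turn to the lower levels of the hierarchy. Let $\overline{qK_2}$ be the
complement of a perfect matching on $2q$ vertices, and let $\cW_q$ be the class
of weakly chordal graphs with no induced $\overline{qK_2}$. These classes
increase with $q$, and their union is the class of weakly chordal graphs. Since
$\overline{2K_2}=C_4$, the class $\cW_2$ is that of chordal graphs, where the
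answer is always yes~\cite{Poon}.

\begin{theorem}
\label{thm:np}
Fix $k\ge2$, $r\ge3$ and $q\ge(r-1)(k-1)!+2$. The $k$-clique-colouring problem is
$\NP$-complete for $\cW_q$, even if all cliques have size at least $r$.
\end{theorem}
\begin{proof}
A graph with no induced $\overline{qK_2}$ has $n^{O(q)}$ cliques~\cite{BalasYu},
and the cliques of a graph can be listed in time polynomial in $n$ and their
number~\cite{Tsukiyama}. So the problem is in $\NP$.

For every fixed $k\ge2$, it is $\NP$-hard to decide whether a 3-uniform
hypergraph $\cH_0$ is $k$-colourable; this follows, for instance,
from~\cite{DRS}. Assume that $\cH_0$ has an edge, and put
$m=m_2=(r-1)(k-1)!+1\ge3$. Replace each vertex $a$ by a set $Z_a$ of $k(m-1)+1$
vertices. Replace each edge $\{a,b,c\}$ by all the $m$-subsets of
$Z_a\cup Z_b\cup Z_c$ that meet all three sets. Call the result $\cH$.

A $k$-colouring of $\cH_0$ yields one of $\cH$ by copying the colour of $a$ to
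$Z_a$. Conversely, in a $k$-colouring of $\cH$ some colour occurs at least $m$
times in $Z_a$, and giving that colour to $a$ yields a $k$-colouring of $\cH_0$.
By Lemma~\ref{lem:colour}, $PH(\cH)$ is $k$-clique-colourable if and only if
$\cH_0$ is $k$-colourable. The graph has polynomial size, as each edge of $\cH$
contributes a bounded number of vertices. By Lemma~\ref{lem:structure}, it is
weakly chordal and its cliques have size at least $r$.

Suppose that it contains an induced $\overline{qK_2}$. The vertices at the root
are pairwise adjacent, so this subgraph has a vertex at some other node $t$. That
vertex lies in a complete set of size $q$, whose indices are distinct and belong
to $I(t)$. Hence $q\le|I(t)|\le m$, a contradiction.
\end{proof}

\section{Letting the number of colours grow}
\label{sec:grow}

The reduction of Theorem~\ref{thm:main} is uniform in $k$. In quasi-polynomial
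time it produces a gap of the same order as the lower bound on $\chi_c$ from
Section~\ref{sec:aux}.

\begin{theorem}
\label{thm:grow}
There is a constant $c>0$ such that no polynomial-time algorithm approximates
$\chi_c$ within a factor $c\log\log n/\log\log\log n$ on all sufficiently large
weakly chordal graphs, unless every problem in $\NP$ can be solved in time
$2^{(\log n)^{O(1)}}$.
\end{theorem}
\begin{proof}
Given a sufficiently long instance $\Psi$, let $k$ be the largest integer with
$k!\le\log|\Psi|$. Then $k=\Theta(\log\log|\Psi|/\log\log\log|\Psi|)$, and $N$ is
polynomial in $|\Psi|$. By~\eqref{eq:size}, both the order $n$ of $G$ and the
time needed to build it are $2^{O(\log^3|\Psi|)}$. So
$c\log\log n/\log\log\log n\le k/2$ for a suitable absolute constant $c$. The
supposed algorithm would decide {\sc QSAT2}, and hence satisfiability, in
quasi-polynomial time.
\end{proof}

In the other direction, the gap is at most logarithmic. The ingredients of the
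next proof are known: dominated separators in the spirit of
Gy\'arf\'as~\cite{Gyarfas}, and the structure of minimal separators in weakly
chordal graphs~\cite{Hayward,BT}. We give the argument in full.

\begin{theorem}
\label{thm:upper}
A weakly chordal graph can be clique-coloured with at most $2\log n+2$ colours in
polynomial time.
\end{theorem}
\begin{proof}
We first show that every weakly chordal graph $H$ has a connected set $D$ of one
or two vertices such that each component of $H-N[D]$ has at most $|V(H)|/2$
vertices. Choose $D$ to minimise the size of a largest component $Q$ of $H-N[D]$,
and suppose that $|Q|>|V(H)|/2$. Let $S=N(Q)$, so that $S\subseteq N(D)$. Let
$D'$ be a minimal non-empty connected subset of $Q$ in which every vertex of $S$
has a neighbour. Each component of $H-N[D']$ lies in $Q\setminus D'$ or avoids
$Q$, so it is smaller than $Q$. Therefore $|D'|\ge3$.

By minimality, each vertex $a$ that is not a cut vertex of $H[D']$ is the only
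neighbour in $D'$ of some $s_a\in S$. For two such vertices $a,b$, take a
shortest $a$--$b$ path in $D'$ and a shortest $s_a$--$s_b$ path in
$D\cup\{s_a,s_b\}$. Together with $as_a$ and $bs_b$, they form an induced cycle.
It must have length~4, so $ab$ and $s_as_b$ are edges. Two vertices at maximum
distance in $H[D']$ are not cut vertices, so $D'$ is complete. Then three of its
vertices $a,b,c$, together with $s_a,s_b,s_c$, induce $\overline{C_6}$, a
contradiction.

We now colour in rounds. In round $i$, find such a set $D$ in each component $H$
of the uncoloured graph, by exhaustive search. Pick $a\in D$. Give $N_H(a)$ the
colour $2i-1$, and give the rest of $N_H[D]$ the colour $2i$. Component sizes at
least halve, so there are at most $\log n+1$ rounds. A monochromatic complete set
lies in one component $H$ of one round. If its colour is $2i-1$, it can be
extended by $a$. If its colour is $2i$, then it equals $\{a\}$ when $D=\{a\}$,
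and it can be extended by $b$ when $D=\{a,b\}$. So no clique is monochromatic.
\end{proof}

\section{Final considerations}
\label{sec:final}

For a constant number of colours, the classification is complete on weakly
chordal graphs. Whenever $2\le k'\le k$, distinguishing $\chi_c\le k'$ from
$\chi_c>k$ is $\SP$-hard, and no constant lower bound on the size of the cliques
makes it easier. Excluding a sufficiently large $\overline{qK_2}$ makes
$k$-clique-colouring $\NP$-complete, and excluding $\overline{2K_2}$ makes it
trivial.

We have not determined the exact behaviour when the number of colours grows. By
Theorems~\ref{thm:unbounded} and~\ref{thm:upper}, the largest clique-chromatic
number of a weakly chordal graph on $n$ vertices is
$\Omega(\log\log n/\log\log\log n)$ and $O(\log n)$. Under the assumption of
Theorem~\ref{thm:grow}, the best polynomial-time approximation factor lies in the
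same range. Closing this range is open. The reduction uses only the properties of
$T_k$ listed in Theorem~\ref{thm:unbounded}, so examples with fewer vertices and
cliques would strengthen Theorem~\ref{thm:grow} directly. We also do not know
whether a gap tending to infinity can be obtained by a polynomial-time reduction.

\end{document}
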